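\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Proof}{\medskip\centerline{\bf Proof:}\nopagebreak\medskip\noindent}

\begin{document}

\title{Integrable multi-component systems of Monge-Amp\`ere type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $n$-component systems of Monge-Amp\`ere type in $d\ge3$ dimensions, with irreducible characteristic variety, are integrable by hydrodynamic reductions. Such a system is given by a space of constant $d$-forms. It is integrable if and only if this space contains sufficiently many forms with a linear factor, or sufficiently many Pfaffian forms. For $n=2$ the second alternative always holds, which recovers a theorem of Doubrov, Ferapontov, Kruglikov and Novikov.

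The two conjectures of these authors on the case $n\ge3$ are shown to be true for generic symbols, but false in general for every $n\ge3$ and $d\ge3$. In three dimensions all integrable systems have a normal form in terms of commuting matrix pencils, and exactly two of the three-component ones are not linearisable.
\end{abstract}

\section{Introduction}

Let $u=(u^1,\dots,u^n)$ depend on $x=(x^1,\dots,x^d)$, where $n\ge2$ and $d\ge3$, and let $U$ be the Jacobian matrix. A system of Monge-Amp\`ere type consists of $n$ linear relations with constant coefficients among the minors of $U$ of all orders, including order zero. In invariant terms, let $V$ be the vector space with coordinates $x,u$. The system is an $n$-dimensional subspace $E\subset\Lambda^dV^*$, and its solutions are the $d$-dimensional submanifolds of $V$ on which all forms from $E$ vanish. Their tangent planes lie in a linear section of ${\bf Gr}(d,V)$. We work over $\CC$ and modulo ${\bf GL}(V)$. A system is {\it linearisable} if it is linear in $U$ in suitable linear coordinates on $V$.

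At a plane $L$ of the linear section, the symbol of the system is an $n\times n$ matrix $\sigma(\xi)$ which is linear in $\xi\in L^*$. Let $X$ be the set of those $L$ for which the polynomial $\Delta_L=\det\sigma$ is irreducible. The hypersurface $Z_L=\{\Delta_L=0\}\subset\PP L^*$ is the characteristic variety. All systems below are assumed {\it non-degenerate}, meaning that $X\ne\emptyset$.

Integrability is understood in the sense of \cite{GT,FK1}. An $N$-component {\it hydrodynamic reduction} is a map $U(R^1,\dots,R^N)$ into $X$ such that
\begin{equation}\label{red}
\partial_iU=w_i\otimes\xi_i,\qquad \partial_j\xi_i\in{\rm span}(\xi_i,\xi_j),\quad i\ne j,
\end{equation}
where $\partial_i=\partial/\partial R^i$. The second condition says that the diagonal systems $dR^i\wedge\xi_i(R)=0$ commute, and their solutions $R(x)$ give multi-phase solutions of the original system. The system is {\it integrable} if, for every $N$, any $N$ curves in $X$ with tangent vectors of rank one, issuing from a generic point in generic such directions, are the coordinate axes of a reduction. This gives the usual freedom of $(d-2)N$ functions of one variable.

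Doubrov, Ferapontov, Kruglikov and Novikov \cite{DFKN} showed that all two-component systems of Monge-Amp\`ere type are integrable, and that they are linearisable when $d=3$. Their method, based on normal forms of pencils of bivectors, is specific to $n=2$. The related classifications \cite{DFKN1,DFKN2} also concern two components. For $n\ge3$, guided by results on symplectic Monge-Amp\`ere equations \cite{FHK,DF}, they made two conjectures.

\medskip
\noindent{\bf C1.} For $d=3$, a system is integrable if and only if it is linearisable.

\noindent{\bf C2.} For $d\ge4$, a system is integrable if and only if its travelling wave reductions to three dimensions are linearisable.
\medskip

\noindent In \cite{DFKN}, C2 is phrased as tangency along a submanifold meeting every ${\bf Gr}(3,n+3)$. As in their statement of C1, and in \cite[Sect.~3.1]{DF}, we read this tangency as linearisability of the corresponding reduction. We know of no later results on either conjecture.

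Let us call a $d$-form {\it Pfaffian} if it equals
\begin{equation}\label{pf}
H_1\wedge\dots\wedge H_s\wedge\omega^m,\qquad H_i\in V^*,\quad\omega\in\Lambda^2V^*,\quad s+2m=d,\quad m\ge1.
\end{equation}
We single out two classes of systems.

\medskip
\noindent{\bf Type I.} The covectors which divide some nonzero form from $E$ constitute a subvariety of dimension $d-2$ in $\PP V^*$.

\noindent{\bf Type II.} The space $\PP E$ is spanned by an irreducible algebraic curve whose generic point is a Pfaffian form.
\medskip

\noindent The results of the paper are as follows.
\begin{itemize}
\item For all $n\ge2$ and $d\ge3$, a system is integrable if and only if it is of type I or II (Theorem \ref{main} of Sect.~\ref{sec:main}). The existence of two-component reductions already suffices (Theorem \ref{double}). For $n=2$ every $d$-form is dual to a bivector, and hence Pfaffian by Darboux's normal form. So every two-component system is of type II.
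\item Systems of type I, which include all integrable systems with $d=3$, have a normal form given by commuting matrix pencils. Their solutions can be generated from a linear system (Theorem \ref{normal} of Sect.~\ref{sec:normal}).
\item For $n\ge3$ and a generic symbol, integrability is equivalent to linearisability, so that C1 and C2 hold. For $d=3$ it suffices that the genus of the characteristic curve exceed $\lfloor (n-2)^2/4\rfloor$, and this bound is sharp (Theorem \ref{lin} of Sect.~\ref{sec:lin}).
\item C1 fails for every $n\ge3$, and C2 fails for every $n\ge3$ and $d\ge4$. The counterexamples also have Lax pairs in vector fields (Theorem \ref{counter} of Sect.~\ref{sec:counter}).
\item For $n=d=3$ there are exactly two non-linearisable integrable systems (Theorem \ref{three} of Sect.~\ref{sec:three}). With $\{f,g\}=f_xg_y-f_yg_x$, they are
\begin{align}
u^0_t&=\{u^0,u^1\},& u^1_t&=\{u^0,u^2\},& u^2_t&=u^0_x;\label{A}\\
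u^0_t&=\{u^0,u^2\},& u^1_t&=u^0_x+\{u^1,u^2\},& u^2_t&=u^1_x.\label{B}
\end{align}
\end{itemize}

Several ingredients have a history. The use of double waves as a necessary test is due to Ferapontov and Khusnutdinova \cite{FK2}. Condition (\ref{D}) below is a multi-dimensional counterpart of the theorem of Agafonov and Ferapontov that Riemann invariants correspond to linear focal varieties \cite{AF}. Equations $\omega^m=0$ are familiar from hyper-K\"ahler hierarchies and their generalisations \cite{Bog,KS}. The correspondence between commuting pencils, Ulrich sheaves and determinantal representations can be found in \cite{ES,SV,KuS}. Our solution formula is a version of the generalised Legendre transform \cite{LR,DM}, and systems (\ref{A}), (\ref{B}) are relatives of the Nahm equations for area-preserving maps, linearised by Ward \cite{Ward}.

\section{Integrability of Monge-Amp\`ere systems}

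\subsection{Symbols and characteristic forms}

Let $L$ be a $d$-plane. Fix a complement $W$ and a nonzero $\varepsilon\in\Lambda^dL$, so that $V^*=L^*\oplus W^*$. Planes transversal to $W$ are graphs of maps $U\in W\otimes L^*$, and a $d$-form $\Omega$ defines the polynomial $f_\Omega(U)=\Omega(\Lambda^d(1+U)\varepsilon)$. Its part of degree $r$ is a combination of $r\times r$ minors and encodes the component of $\Omega$ of degree $r$ in $W^*$. The $r$th derivative of $f_\Omega$ at $0$ along $w_1\otimes\xi_1,\dots,w_r\otimes\xi_r$ equals
$$
\Omega(w_1\wedge\dots\wedge w_r\wedge\iota_{\xi_r}\cdots\iota_{\xi_1}\varepsilon),
$$
which is skew in the $w$'s and in the $\xi$'s. For $r=1,2$ we obtain maps
$$
\sigma_\Omega:L^*\to W^*,\qquad\theta_\Omega:\Lambda^2L^*\to\Lambda^2W^*.
$$
The same letters denote the derivatives of $f_\Omega$ at other points $U$. Letting $\Omega$ vary in $E$, we get the symbol $\sigma(\xi):W\to E^*$ and the map $\theta(\xi,\eta):\Lambda^2W\to E^*$.

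Suppose that $\Omega|_L=0$, and replace $W$ by $\{w+bw\}$, where $b:W\to L$. Then $\sigma_\Omega$ is unchanged, while the identity $v\wedge\iota_\eta\iota_\xi\varepsilon=\eta(v)\iota_\xi\varepsilon-\xi(v)\iota_\eta\varepsilon$, $v\in L$, gives
\begin{equation}\label{shift}
\theta_\Omega(\xi,\eta)\ \mapsto\ \theta_\Omega(\xi,\eta)+\xi b\wedge\sigma_\Omega(\eta)-\eta b\wedge\sigma_\Omega(\xi).
\end{equation}

The set $X$ is smooth of codimension $n$, and the annihilator of $T_LX$ is $\{\sigma_\Omega:\Omega\in E\}$. Moreover, $X$ is irreducible. Indeed, for a $(d-1)$-plane $P$ the planes of the linear section through $P$ are given by $n$ linear equations on $V/P$. These have a unique solution if $P$ is a non-characteristic hyperplane in some $L\in X$. So $X$ is open in the image of a rational map from ${\bf Gr}(d-1,V)$. It follows that the manifold $\cZ$ of pairs $(L,[\xi])$, where $L\in X$ and $[\xi]$ is a smooth point of $Z_L$, is irreducible too.

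At such a point $\sigma(\xi)$ has corank one. Let $w(\xi)$ span its kernel. Let $\Omega(\xi)\in E$ be the {\it characteristic form}, defined up to a factor by $\sigma_{\Omega(\xi)}(\xi)=0$. By Jacobi's formula for the derivative of a determinant,
\begin{equation}\label{jac}
\sigma_{\Omega(\xi)}(\eta)(w(\xi))\ne0\quad\text{for some }\eta.
\end{equation}
A generic line in $\PP L^*$ is {\it transversal}, that is, it meets $Z_L$ in $n$ distinct points $\xi_a$. The corresponding $w_a$ and $\Omega_a$ are then bases of $W$ and $E$ which diagonalise the pencil. Thus, for $\eta$ on the line,
\begin{equation}\label{diag}
\sigma_{\Omega_a}(\eta)(w_b)=0\ \ (a\ne b),\qquad \sigma_{\Omega_a}(\eta)(w_a)\ne0\ \ ([\eta]\ne[\xi_a]).
\end{equation}

\begin{lemma}\label{basic}
Let $L\in X$.

\noindent(a) The rank of $\sigma_\Omega$ is at least two for every nonzero $\Omega\in E$.

\noindent(b) The tensors $w(\xi)\otimes\xi$ span $T_LX$.

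\noindent(c) A combination of $r\times r$ minors, $r\ge2$, which vanishes on $T_LX$ is zero.

\noindent(d) A $d$-form which vanishes on all planes of $X$ near $L$ belongs to $E$.
\end{lemma}

\Proof (a) Otherwise $Z_L$ would contain a hyperplane.

(b) Let $\mu:L^*\to W^*$ be linear, with $\mu(\xi)(w(\xi))=0$ on $Z_L$. The row $\mu(\xi)\,{\rm adj}\,\sigma(\xi)$ has degree $n$ and vanishes on $Z_L$. So it equals $\Delta_L(\xi)\Omega$ for a constant $\Omega\in E$, and $\mu=\sigma_\Omega$.

(c) The polarisation $g(\xi_1,\dots,\xi_r;w_1,\dots,w_r)$ vanishes when all pairs are characteristic, that is, when $w_i=w(\xi_i)$. As a function of the last pair it therefore equals some $\sigma_\Omega$, by (b). Skew-symmetry gives $\sigma_\Omega(\xi_1)=0$ and $\sigma_\Omega(\cdot)(w_1)=0$, so $\Omega=0$ by (\ref{jac}). Hence the last pair may be arbitrary, and we take $\xi_r$ non-characteristic. Now free the other pairs one at a time. At each step we obtain some $\sigma_\Omega$ with $\sigma_\Omega(\xi_r)=0$, which forces $\Omega=0$.

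(d) Subtract an element of $E$ so as to remove the linear part. The lowest remaining homogeneous part would vanish on $T_LX$, contrary to (c).\hfill$\square$

\subsection{Hydrodynamic reductions}

\begin{theorem}\label{double}
The following conditions are equivalent.

\noindent(a) The system is integrable.

\noindent(b) There is a two-component reduction through a generic $L\in X$ with generic initial covectors $\xi_1,\xi_2\in Z_L$.

\noindent(c) At every (equivalently, a generic) point of $\cZ$, the form $\Omega=\Omega(\xi)$ satisfies
\begin{equation}\label{D}
\theta_\Omega(\xi,\eta)\wedge\sigma_\Omega(\eta)=0\quad\text{for all }\eta\in L^*.
\end{equation}
\end{theorem}

\Proof Clearly (a) implies (b). By (\ref{diag}), condition (\ref{D}) at the points of a transversal line, with $\eta$ on that line, is equivalent to
\begin{equation}\label{D2}
\theta_{\Omega_a}(\xi_b,\xi_c)(w_b,w_c)=0\quad\text{for distinct }a,b,c.
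\end{equation}

Assume (b). Comparing $\partial_2(w_1\otimes\xi_1)$ with $\partial_1(w_2\otimes\xi_2)$, we see that $\partial_1\partial_2U$ lies in ${\rm span}(w_1,w_2)\otimes{\rm span}(\xi_1,\xi_2)$. Consider the line through $\xi_1,\xi_2$ and any of its characteristic forms $\Omega_a$ with $a\ne1,2$. By (\ref{diag}), the equation $\partial_1\partial_2f_{\Omega_a}(U)=0$ reduces to $\theta_{\Omega_a}(\xi_1,\xi_2)(w_1,w_2)=0$. The variety $Z_L\times Z_L$ is irreducible and has the same dimension as the variety of lines. So any two intersection points of a generic line with $Z_L$ form a generic pair, and (c) follows.

Assume (c). For characteristic pairs $(w_i,\xi_i)$, $(w_j,\xi_j)$ at $U$ on a transversal line, put
$$
A_{ij}=-\frac{\theta_{\Omega_i}(\xi_i,\xi_j)(w_i,w_j)}{\sigma_{\Omega_i}(\xi_j)(w_i)}.
$$
By (\ref{diag}) and (\ref{D2}),
\begin{equation}\label{star}
\theta(\xi_i,\xi_j)(w_i,w_j)+A_{ij}\,\sigma(\xi_j)w_i+A_{ji}\,\sigma(\xi_i)w_j=0.
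\end{equation}
Define derivations $D_j$ by
\begin{equation}\label{GT}
D_jU=T_j:=w_j\otimes\xi_j,\qquad D_j\xi_i=A_{ij}\xi_j,\qquad D_jw_i=A_{ji}w_j\qquad(i\ne j).
\end{equation}
They preserve the constraints $U\in X$ and $\sigma(\xi_i)w_i=0$, the latter by (\ref{star}).

They also preserve $[\Omega_i]$. Indeed, with $\Omega_i$ held fixed, the derivative of $\sigma_{\Omega_i}(\xi_i)$ is the covector
$$
\theta_{\Omega_i}(\xi_j,\xi_i)(w_j,\cdot)+A_{ij}\,\sigma_{\Omega_i}(\xi_j).
$$
Evaluate it on the basis $w_a$ attached to the line through $\xi_i,\xi_j$. It vanishes on $w_i$ by the definition of $A_{ij}$, and on the other vectors by (\ref{diag}), (\ref{D2}) and skew-symmetry.

We now check that (\ref{GT}) is compatible. Let $i,j,l$ be distinct and put $C=[D_j,D_l]$. We have $CU=0$ because $D_jT_l=D_lT_j$. Since $C$ preserves $U$ and $[\Omega_i]$, we get $\sigma_{\Omega_i}(C\xi_i)=0$. On the other hand, (\ref{GT}) shows that $C\xi_i\in{\rm span}(\xi_j,\xi_l)$. For generic $\xi_j,\xi_l$ the covectors $\sigma_{\Omega_i}(\xi_j)$ and $\sigma_{\Omega_i}(\xi_l)$ are independent, by Lemma \ref{basic}(a). Therefore $C\xi_i=0$.

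Then $\sigma(\xi_i)Cw_i=0$, so $Cw_i=c_iw_i$ and $[D_j,D_l]T_i=c_iT_i$. The cyclic sum of the left-hand sides vanishes, because $D_jT_i$ is symmetric in $i,j$. As $T_i,T_j,T_l$ are independent, $c_i=0$.

In local fibre coordinates $y_i$ for $(w_i,\xi_i)$, we have obtained a compatible system of the form $\partial_jU=F(U,y_j)$, $\partial_jy_i=G(U,y_i,y_j)$, $i\ne j$. By Darboux's theorem (see \cite{BJK}), such a system has a unique local solution with $U(0)$ given and each $y_i$ prescribed on the $i$th axis. This solution satisfies (\ref{red}), which proves (a).\hfill$\square$

\medskip
\noindent{\bf Remark 1.} The travelling wave reduction along a $(d-3)$-dimensional subspace $T\subset V$ is given by the forms $\iota_T\Omega$ on $V/T$. For $T\subset L$, its maps $\sigma,\theta$ at $L/T$ are the restrictions of the original ones to $T^\perp\subset L^*$. For generic $T$ it is non-degenerate, by Bertini's theorem. Since (\ref{D}) involves only two covectors, {\it a system is integrable if and only if its generic travelling wave reduction to three dimensions is integrable.} Linear systems satisfy (\ref{D}), so the `if' parts of C1 and C2 are true.

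\subsection{Forms with a linear factor and Pfaffian forms}

\begin{lemma}\label{div}
For a system of type I, the variety of dividing covectors has a unique component $Y\subset\PP V^*$ of dimension $d-2$. For every $L\in X$, restriction to $L$ is a finite birational morphism $Y\to Z_L$, and $\deg Y=n$. If $H=\xi+a\in L^*\oplus W^*$ is a point of $Y$ over a smooth point $\xi$, then $H$ divides $\Omega=\Omega(\xi)$ and
\begin{equation}\label{ta}
\theta_\Omega(\xi,\eta)=a\wedge\sigma_\Omega(\eta).
\end{equation}
\end{lemma}

\Proof Let $H=\xi+a$ be a nonzero covector dividing a nonzero $\Omega\in E$. If $\xi=0$, the image of $\sigma_\Omega$ lies in $\CC a$, contrary to Lemma \ref{basic}(a). So $\xi\ne0$, and we can choose $b$ with $\xi b=-a$. The new complement lies in $\ker H$, so for it both $\sigma_\Omega(\xi)$ and $\theta_\Omega(\xi,\cdot)$ vanish. Hence $[\xi]\in Z_L$, and (\ref{shift}) gives (\ref{ta}).

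The dividing covectors form a closed subvariety which misses the centre of the projection to $\PP L^*$. So the projection is a finite morphism on it. Two such covectors with the same restriction $\xi$, a smooth point, both divide $\Omega(\xi)$. Their difference then divides $\Omega(\xi)$ and vanishes on $L$, so it is zero. The remaining claims follow.\hfill$\square$

\begin{lemma}\label{pfaff}
Suppose that a form $\Omega$ of the shape (\ref{pf}) vanishes on $L$ and that ${\rm rk}\,\sigma_\Omega\ge2$. Then ${\rm rk}\,\sigma_\Omega=2$, and (\ref{D}) holds for all $\xi\in\ker\sigma_\Omega$.
\end{lemma}

\Proof As in the previous proof, no nontrivial combination of the $H_i$ vanishes on $L$. So we may take $W$ inside all $\ker H_i$. Then
$$
\sigma_\Omega(\eta)(w)=\pm m\,(\eta\wedge H_1\wedge\dots\wedge H_s\wedge\iota_w\omega\wedge\omega^{m-1})(\varepsilon).
$$
On the $2m$-dimensional space $L\cap\bigcap\ker H_i$ we have $\omega^m=0$ and $\omega^{m-1}\ne0$. Thus $\omega$ has a two-dimensional kernel $\Pi$ there. The restriction of $H_1\wedge\dots\wedge H_s\wedge\omega^{m-1}$ to $L$ is a volume form on $L/\Pi$, whence $\ker\sigma_\Omega=\Pi^\perp$.

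Let $\xi\in\Pi^\perp$, $\eta\in L^*$, and choose a nonzero $v\in\Pi\cap\ker\eta$. Subtracting from $\iota_v\omega$ a combination of the $H_i$, we get a covector $\beta$ vanishing on $L$ such that $\iota_v\Omega=\pm m\,H_1\wedge\dots\wedge H_s\wedge\beta\wedge\omega^{m-1}$. Both $\theta_\Omega(\xi,\eta)$ and $\sigma_\Omega(\eta)$ arise from $\iota_v\Omega$ by contraction with vectors of $L$ and restriction to $W$. So both are multiples of $\beta$ in the exterior algebra, and (\ref{D}) holds.\hfill$\square$

\begin{lemma}\label{alg}
Let $\phi:L^*\to W^*$ and $\vartheta:L^*\to\Lambda^2W^*$ be linear maps with $\vartheta(\eta)\wedge\phi(\eta)=0$ for all $\eta$. If ${\rm rk}\,\phi\ge3$, then $\vartheta(\eta)=a\wedge\phi(\eta)$ for a unique $a\in W^*$. If the image of $\phi$ has a basis $\phi_1,\phi_2$, then $\vartheta(\eta)=a\wedge\phi(\eta)+c(\eta)\,\phi_1\wedge\phi_2$ for some $a\in W^*$ and $c\in L$.
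\end{lemma}

\Proof Choose $\eta_p$ such that the covectors $\phi_p=\phi(\eta_p)$ form a basis of the image. Then $\vartheta(\eta_p)=a_p\wedge\phi_p$, and polarisation gives $a_p-a_q\in{\rm span}(\phi_p,\phi_q)$. The affine lines $a_p+\CC\phi_p$ thus meet pairwise. Their directions are independent, so they have a common point $a$. For $\eta\in\ker\phi$, polarisation gives $\vartheta(\eta)\wedge\phi_p=0$ for all $p$. This makes $\vartheta(\eta)$ zero in the first case and a multiple of $\phi_1\wedge\phi_2$ in the second.\hfill$\square$

\subsection{The integrability criterion}\label{sec:main}

\begin{theorem}\label{main}
A non-degenerate system of Monge-Amp\`ere type is integrable if and only if it is of type I or of type II. For $d=3$ every integrable system is of type I.
\end{theorem}

\Proof {\it Sufficiency.} For type I, condition (\ref{D}) follows from (\ref{ta}).

For type II, fix $L\in X$. By Lemmas \ref{basic}(a) and \ref{pfaff}, a generic form $\Omega$ of the curve gives a codimension two subspace $\PP\ker\sigma_\Omega\subset Z_L$ of $\PP L^*$. These subspaces cannot all coincide. If they did, then since the curve spans $E$, the polynomial $\Delta_L$ would be a binary form, hence reducible. So they sweep out a dense subset of $Z_L$, and (\ref{D}) holds by Lemma \ref{pfaff}. If $d=3$, then $s=m=1$, so every characteristic form has a linear factor and the system is also of type I.

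\medskip
{\it Necessity.} Assume (\ref{D}). Let $k\ge2$ be the rank of $\sigma_{\Omega(\xi)}$ at a generic point of $\cZ$. At such a point $(U,[\xi_i])$, each generic $\xi_j$ gives a tangent vector $D_j$ to $\cZ$. By Lemma \ref{basic}(b) these vectors project to a spanning set of $T_UX$. Consequently:

\medskip
\noindent$(*)$ {\it If a rational map on $\cZ$ is annihilated by all $D_j$, then its fibre through a generic point projects submersively to $X$ at that point.}
\medskip

\noindent This applies to the map $\pi:\cZ\to\PP E$ given by the characteristic form. So a generic characteristic form at $L$ remains characteristic at all nearby planes of $X$.

\medskip
{\it Case $k\ge3$.} By Lemma \ref{alg}, relation (\ref{ta}) holds with a unique $a=a(U,\xi)$, which is rational and homogeneous of degree one in $\xi$. Put $a_i=a(U,\xi_i)$. Then $A_{ij}=a_i(w_j)$, and the coefficients of $\xi_j$ in $D_lD_j\xi_i$ and in $D_jD_l\xi_i$ are, respectively,
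$$
(D_la_i)(w_j)+a_i(w_l)a_l(w_j)\qquad\text{and}\qquad a_i(w_l)a_l(w_j).
$$
They are equal, since $[D_j,D_l]\xi_i=0$ and $\xi_i,\xi_j,\xi_l$ are independent. The covector $D_la_i$ does not depend on $\xi_j$, and the $w_j$ span $W$. Hence $D_la_i=0$.

It follows that the covector $H_i=(\xi_i-a_iU)+a_i\in L^*\oplus W^*$ satisfies $D_lH_i=0$. Its restriction to the graph of $U$ is $\xi_i$. Apply $(*)$ to the map $([\Omega_i],[H_i])$. For a generic $(L,[\xi])$ we obtain a fixed pair $(\Omega,H)$, with $H|_L=\xi$, such that $H|_{L'}$ is characteristic with characteristic form $\Omega$ for every $L'\in X$ near $L$.

This means that $\iota_v\Omega$ vanishes on $L'\cap\ker H$ for every $v\in V$. So $H\wedge\iota_v\Omega$ vanishes on all these $L'$, and belongs to $E$ by Lemma \ref{basic}(d). Being divisible by $H$, this form has a symbol which vanishes at $\xi$, so it is a multiple of $\Omega$. If it is nonzero for some $v$, then $H$ divides $\Omega$. If it is zero for all $v$, then $H\wedge\Omega=0$ by Euler's identity, and again $H$ divides $\Omega$. Thus a generic point of $Z_L$ is the restriction of a dividing covector. As restriction is finite on such covectors, the system is of type I.

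\medskip
{\it Case $k=2$.} The fibres of $\pi$ on $Z_L$ are open subsets of the spaces $\PP\ker\sigma_\Omega$, so they have codimension one in $Z_L$. By $(*)$, the closure of $\pi(\cZ)$ is an irreducible curve. It spans $\PP E$ because the $\Omega_a$ in (\ref{diag}) form a basis. It remains to show that $\Omega=\Omega(\xi)$ is Pfaffian for generic $(L,[\xi])$.

Put $\Lambda=\ker\sigma_\Omega$, and choose $y_1,y_2\in L^*$ such that $\phi_i=\sigma_\Omega(y_i)$ are independent. Condition (\ref{D}) for $\Omega$ holds at all points of $\Lambda$ near $\xi$, hence on all of $\Lambda$ by linearity. By Lemma \ref{alg} and (\ref{shift}), we can choose $W$ so that $\theta_\Omega(\xi',\eta)=c(\xi',\eta)\,\phi_1\wedge\phi_2$ for all $\xi'\in\Lambda$. A further change (\ref{shift}), with $\xi'b\in{\rm span}(\phi_1,\phi_2)$, achieves $c(\xi',y_i)=0$.

Take a basis $p_1,q_1,\dots,p_{m-1},q_{m-1},H_1,\dots,H_s$ of $\Lambda$ in which the only nonzero values of the skew form $c$ are $c(p_i,q_i)=-c(q_i,p_i)=-1$. Set
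$$
\omega=\sum p_i\wedge q_i+\phi_1\wedge y_2+y_1\wedge\phi_2+\theta_\Omega(y_1,y_2),\qquad
\Omega'=\tfrac1{m!}H_1\wedge\dots\wedge H_s\wedge\omega^m.
$$
Let $\nu=H_1\wedge\dots\wedge H_s\wedge p_1\wedge q_1\wedge\dots\wedge p_{m-1}\wedge q_{m-1}\wedge y_1\wedge y_2$. The form $\Omega'$ vanishes on $L$. Its terms of degree one in $W^*$ arise from $\nu$ by replacing one $y_i$ with $\phi_i$. Its terms of degree two arise by replacing $y_1\wedge y_2$ with $\theta_\Omega(y_1,y_2)$, or one $p_i\wedge q_i$ with $-\phi_1\wedge\phi_2$. So, after dividing $\Omega'$ by $\nu(\varepsilon)$, the polynomials $f=f_\Omega$ and $f'=f_{\Omega'}$ agree up to order two.

Suppose that $f-f'=g+O(|U|^{r+1})$, where $g\ne0$ is homogeneous of degree $r\ge3$. Let $K=\ker\phi_1\cap\ker\phi_2\subset W$. View $df$ and $df'$ as bilinear forms on $L^*\times W$. At $U=0$ they have an invertible $2\times2$ block complementary to $\Lambda\times K$, and their other blocks vanish. Let $S(U)$ and $S'(U)$ be the Schur complements of this block. They are bilinear forms on $\Lambda\times K$, and
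$$
S-S'=dg|_{\Lambda\times K}+O(|U|^r).
$$
On $X$ near $L$ the form $\Omega$ remains characteristic, so $df$ has rank two and $S=0$. By Lemma \ref{pfaff}, $S'$ vanishes on the smooth hypersurface $f'=0$, so it is divisible by $f'$. On $X$ we have $f'=f'-f=O(|U|^r)$, and therefore $S'=O(|U|^r)$ there.

Thus $dg|_{\Lambda\times K}$, which is homogeneous of degree $r-1$, vanishes on $T_LX$. Its entries are combinations of minors of order $r-1\ge2$, so they vanish identically by Lemma \ref{basic}(c). In other words, the polarisation $g(\xi_1,\dots,\xi_r;w_1,\dots,w_r)$ is zero whenever $\xi_1\in\Lambda$ and $w_1\in K$. Since $\Lambda$ and $K$ have codimension two and $r\ge3$, skew-symmetry gives $g=0$. This contradiction shows that $\Omega=\Omega'$, and the system is of type II.\hfill$\square$

\medskip
\noindent{\bf Remark 2.} On a solution of a system of type II, the planes $\Pi$ from the proof of Lemma \ref{pfaff} form an integrable distribution. Indeed, they are the kernels of the closed form $\omega$ on the leaves of $H_1=\dots=H_s=0$. These distributions depend on a point of the curve in $\PP E$, which plays the role of a spectral parameter.

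\medskip
\noindent{\bf Remark 3.} The skew-symmetric pencils of \cite{DFKN} have the following extension. Take vectors $v_i(\lambda)$ and a bivector $B(\lambda)$, all of degree one in $\lambda$. The $d$-form dual to $v_1(\lambda)\wedge\dots\wedge v_{n-2}(\lambda)\wedge B(\lambda)$ is pulled back from a $(d+2)$-dimensional quotient of $V$, so it is Pfaffian. Its $n$ coefficients in $\lambda$ therefore define an integrable system whenever this system is non-degenerate.

\section{Normal forms and linearisability}

\subsection{Normal form of systems of type I}\label{sec:normal}

Below $u$ is a column vector, $\zeta\in\CC^{d-1}$, and the index $\alpha$ runs from $1$ to $d-1$.

\begin{theorem}\label{normal}
Systems of type I are precisely those which can be written as
\begin{equation}\label{nf}
\Theta^1\wedge\dots\wedge\Theta^{d-1}\wedge du=0,\qquad
\Theta^\alpha=I\,dx^\alpha+M_0^\alpha\,dx^d+\sum_{p=1}^nM_p^\alpha\,du^p,
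\end{equation}
where the $n\times n$ matrices $M_p(\zeta)=\sum_\alpha\zeta_\alpha M_p^\alpha$, $0\le p\le n$, commute for each $\zeta$, and $\det(\tau I-M_0(\zeta))$ is irreducible. The plane $u=0$ can be any $L\in X$, and the plane $x=0$ can be any complement $W$.

A system is linearisable if and only if it is of type I and $Y$ spans a subspace of $V^*$ of dimension $d$.
\end{theorem}

\Proof Put $\Theta(\zeta)=\sum\zeta_\alpha\Theta^\alpha$ and ${\bf\Omega}'=\Theta^1\wedge\dots\wedge\Theta^{d-1}\wedge du$. The commutativity of the $M_p(\zeta)$ means that $\Theta(\zeta)\wedge\Theta(\zeta)=0$. So the $\Theta^\alpha$ anticommute, and $\Theta(\zeta)\wedge{\bf\Omega}'=0$. The symbol of (\ref{nf}) at $U=0$ is $\tau I-M_0(\zeta)$. For generic $\zeta$, a left eigenvector $e$ of $M_0(\zeta)$ is a common eigenvector of all $M_p(\zeta)$. Thus $e\Theta(\zeta)=He$ for a covector $H$ restricting to $(\zeta,\tau)$, and $H\wedge e{\bf\Omega}'=0$. So (\ref{nf}) is of type I.

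Conversely, take a system of type I. Choose coordinates with $dx^d$ non-characteristic, and identify $E^*$ with $W$ by means of $\sigma(dx^d)$. Then $\sigma(\xi)=\tau I-M_0(\zeta)$ for $\xi=(\zeta,\tau)$, and the system is a $W$-valued form ${\bf\Omega}$. The characteristic forms are $e{\bf\Omega}$, where $e$ is a left eigenvector of $M_0(\zeta)$.

Let $H=\xi+a(\xi)$ be as in Lemma \ref{div}. For $v\in W$, let $M_v(\zeta)$ be the matrix with the same eigenvectors $w(\xi)$ as $M_0(\zeta)$ and with eigenvalues $a(\xi)(v)$. These matrices commute, and they are linear in $v$ and rational in $\zeta$. We claim that they are linear in $\zeta$.

Relation (\ref{ta}) with $\eta=dx^d$, applied to each left eigenvector, gives
\begin{equation}\label{sym}
M_v(\zeta)v'-M_{v'}(\zeta)v=\theta((\zeta,0),dx^d)(v,v'),
\end{equation}
which is linear in $\zeta$. Next, fix a characteristic pair $(w_i,\xi_i)$ and let $\xi_j=(\zeta,\tau)$. In (\ref{star}) we have $A_{ij}=a_i(w_j)$, so the first two terms are bilinear in $(\xi_j,w_j)$. Since $\tau w_j=M_0(\zeta)w_j$, their sum is a matrix linear in $\zeta$ applied to $w_j$. The third term equals $\sigma(\xi_i)M_{w_i}(\zeta)w_j$. For given $\zeta$ the $w_j$ form a basis, so $\sigma(\xi_i)M_{w_i}(\zeta)$ is linear in $\zeta$.

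Now apply to the entries of $M_v(\zeta)$ any linear functional on $\CC(\zeta)$ which annihilates linear forms. We get constant matrices $N_v$ with $N_vv'=N_{v'}v$ and $N_{w_i}v'\in\CC w_i$. The map $v\mapsto N_vv'$ has all $w(\xi)$ as eigenvectors. These form an irreducible family spanning $W$, so the map is a scalar $\chi(v')$. Then $\chi(v')v=\chi(v)v'$, which forces $\chi=0$. The claim follows.

Let $M_1,\dots,M_n$ correspond to the coordinate basis of $W$, and form $\Theta^\alpha$ and ${\bf\Omega}'$. Since $e\Theta(\zeta)\wedge{\bf\Omega}=H\wedge e{\bf\Omega}=0$ for a basis of eigenvectors $e$, we have $\Theta^\alpha\wedge({\bf\Omega}-{\bf\Omega}')=0$. The difference ${\bf\Omega}-{\bf\Omega}'$ has no terms of degree less than two in $du$. So a coefficient $\gamma$ of its lowest part in $du$ is a $W$-valued form of degree at most $d-2$ in $dx$, and $(I\,dx^\alpha+M_0^\alpha dx^d)\wedge\gamma=0$ for all $\alpha$. Reducing modulo $dx^d$ shows that $dx^d$ divides $\gamma$. The same equations then read $dx^\alpha\wedge\gamma=0$ and give $\gamma=0$. Hence ${\bf\Omega}={\bf\Omega}'$.

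For a linear system $\xi$ divides $\Omega(\xi)$, so $Y=Z_L$ spans $L^*$. Conversely, if $Y$ spans a $d$-dimensional space, take its annihilator as $W$. Then $a=0$, all $M_p$ with $p\ge1$ vanish, and (\ref{nf}) is linear.\hfill$\square$

\medskip
\noindent{\bf Remark 4.} Let the vector function $\varphi(x,u)$ solve the commuting linear flows
\begin{equation}\label{linsys}
\varphi_{x^d}=\sum_\alpha M_0^\alpha\varphi_{x^\alpha},\qquad\varphi_{u^p}=\sum_\alpha M_p^\alpha\varphi_{x^\alpha}.
\end{equation}
Then $d\varphi=\sum\Theta^\alpha\varphi_{x^\alpha}$, so $\Theta^1\wedge\dots\wedge\Theta^{d-1}\wedge d\varphi=0$. Therefore the implicit relation $u=\varphi(x,u)$ defines a solution of (\ref{nf}) wherever $I-\varphi_u$ is invertible. The formula involves $n$ arbitrary functions of $d-1$ variables.

\subsection{When integrability implies linearisability}\label{sec:lin}

\begin{theorem}\label{lin}
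(a) Suppose that $Z_L$ is normal for some $L\in X$. If $d\ge4$, suppose also that only finitely many forms in $\PP E$ have a symbol of rank two at $L$. Then the system is integrable if and only if it is linearisable. For $n\ge3$ these assumptions hold for a generic symbol.

\noindent(b) Let $d=3$ and $n\ge3$. An integrable system whose characteristic curve has geometric genus greater than $g_n=\lfloor(n-2)^2/4\rfloor$ is linearisable. For every $n\ge3$ there is a non-linearisable integrable system of genus $g_n$.
\end{theorem}

\Proof (a) For $d\ge4$ the second assumption excludes type II, by Lemma \ref{pfaff}. So for every $d$ an integrable system is of type I. The finite birational morphism $Y\to Z_L$ onto a normal variety is an isomorphism, and it identifies the bundles $\mathcal O(1)$. For a hypersurface, $h^0(\mathcal O_{Z_L}(1))=d$. So $Y$ spans a $d$-dimensional space, and Theorem \ref{normal} applies.

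For a generic symbol, $Z_L$ is a generic linear section of the normal hypersurface $\det=0$, or a cone over it, so it is normal. Matrices of size $d\times n$ and rank two have codimension $(d-2)(n-2)$. This is at least $n-1$ if $d\ge4$ and $n\ge3$, so a generic $\PP^{n-1}$ contains only finitely many of them.

(b) For a non-linearisable integrable system, $Y$ is a non-planar curve of degree $n$ birational to $Z_L$. By Castelnuovo's bound \cite[Ch.~III]{ACGH}, its geometric genus is at most $g_n$.

For sharpness, take a smooth curve $Y$ of bidegree $(\lfloor n/2\rfloor,\lceil n/2\rceil)$ on a quadric in $\PP^3$. It has degree $n$ and genus $g_n$. Let $\zeta_1,\zeta_2,\tau,a$ be generic homogeneous coordinates, and let $F$ be a line bundle such that $F(-1)$ has degree $g_n-1$ and no sections. Then $F(-1)$ has no cohomology, so the direct image of $F$ under $[\zeta_1:\zeta_2]:Y\to\PP^1$ is trivial of rank $n$. Multiplication by $\tau$ and by $a$ gives commuting linear pencils $M_0(\zeta)$ and $M_1(\zeta)$. The polynomial $\det(\tau I-M_0(\zeta))$ defines a birational plane projection of $Y$, so it is irreducible. System (\ref{nf}) with $M_2=\dots=M_n=0$ has $Y$ as its curve of dividing covectors, and is therefore not linearisable.\hfill$\square$

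\medskip
\noindent In particular, C1 holds whenever the characteristic curve is smooth. For $n=2$, $d=3$, part (a) recovers the linearisability theorem of \cite{DFKN}.

\subsection{Counterexamples to the conjectures}\label{sec:counter}

Let the independent variables be $t,x,y,z^1,\dots,z^{d-3}$. On the space of $(x,y,z)$ take any constant Poisson bracket with $\{x,y\}=1$, and any constant vector field $\nabla$ with $\nabla x=1$, $\nabla y=0$. Consider the system
\begin{equation}\label{fam}
u^i_t=\{u^0,u^{i+1}\}\quad(0\le i\le n-2),\qquad u^{n-1}_t=\nabla u^0.
\end{equation}

\begin{theorem}\label{counter}
System (\ref{fam}) is non-degenerate and integrable, and has a Lax pair in vector fields. For $n\ge3$ it is a counterexample to C1 if $d=3$, and to C2 if $d\ge4$.
\end{theorem}

\Proof Consider the point where $u^0_x=1$ and all other derivatives in $x,y,z$ vanish. There the characteristic polynomial is $p_t^n-\ell_1\ell_2^{n-1}$, where $\ell_1=p_x+\cdots$ and $\ell_2=p_y+\cdots$ are linear forms and the dots involve only $p_z$. This polynomial is irreducible.

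Put $P=\sum_{i=0}^{n-1}\lambda^iu^i$ and $Q=(P-u^0)/\lambda$. Then (\ref{fam}) is equivalent to the identity in $\lambda$
\begin{equation}\label{gen}
P_t-\{P,Q\}-\lambda^{n-1}\nabla(P-\lambda Q)=0.
\end{equation}
For fixed $\lambda$ this is a Monge-Amp\`ere equation for the two functions $P,Q$. The corresponding $d$-form is thus pulled back from $\CC^{d+2}$, so it is Pfaffian, and the system is of type II. The Lax pair is
$$
\partial_t-\lambda^{n-1}\nabla+\{Q,\cdot\},\qquad\{P,\cdot\}-\lambda^n\nabla.
$$
The commutator of these fields is the Hamiltonian vector field of the left-hand side of (\ref{gen}).

For $d=3$, equation (\ref{gen}) is given by the form
$$
d(P+\lambda^ny)\wedge\bigl(dx\wedge dy-d(Q+\lambda^{n-1}y)\wedge dt\bigr).
$$
So $Y$ is the rational normal curve $d(P+\lambda^ny)$, which spans a space of dimension $n+1>3$. By Theorem \ref{normal} the system is not linearisable. For $d\ge4$, this three-dimensional system is the travelling wave reduction of (\ref{fam}) along the directions $z$.\hfill$\square$

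\subsection{Classification for $n=d=3$}\label{sec:three}

\begin{theorem}\label{three}
A non-degenerate three-component system in three dimensions is integrable if and only if it is linearisable or equivalent to one of the systems (\ref{A}), (\ref{B}). These two are inequivalent, and neither is linearisable.
\end{theorem}

\Proof Let the system be integrable and not linearisable. Then $Y$ is a twisted cubic, $H(\lambda)=\sum_{i=0}^3\lambda^idz_i$, where $z_i$ are coordinates on the quotient $A=V/K$ by the annihilator $K$ of $Y$. Since $K\cap L=0$, we can choose $W\supset K$. We may then assume that $x^1,x^2,x^3,u^1$ are also coordinates on $A$, so that $M_2=M_3=0$ in (\ref{nf}).

The components of the common eigenvector $w(\lambda)$ are three independent binary forms of some degree $\delta$ without common zeros. Their syzygy bundle is $\mathcal O(-\delta_1)\oplus\mathcal O(-\delta_2)$, where $\delta_1+\delta_2=\delta$ and $\delta_i\ge1$. The eigenvalue equations for $M_0$ and $M_1$ give six independent linear relations among the twelve products of components of $w(\lambda)$ and $H(\lambda)$. Hence $h^0(\mathcal O(3-\delta_1))+h^0(\mathcal O(3-\delta_2))\ge6$, which forces $\delta=2$. So $w(\lambda)=(1,\lambda,\lambda^2)$ in suitable coordinates $\varphi_0,\varphi_1,\varphi_2$ on $W$.

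Let $\mathcal T\subset{\rm Hom}(A,W)$ be the span of the tensors $w(\lambda)\otimes H(\lambda)$. Embed $V$ in $A\oplus W$ by setting $\varphi=u$. Its image is a hyperplane $\beta(\varphi)=\alpha(z)$ with $\beta\ne0$. For $\psi\in\mathcal T$ the function $\varphi=\psi z$ solves (\ref{linsys}). By Remark 4 and Lemma \ref{basic}(b), the intersections of $V$ with the graphs of small $\psi$ fill a neighbourhood of $L$ in $X$.

Define forms $\Omega_l=\sum_jd\varphi_j\wedge b_{jl}$ on $A\oplus W$ by means of the B\'ezoutian
$$
\sum_{j,l=0}^2b_{jl}\,\mu^j\lambda^l=\frac{H(\mu)\wedge H(\lambda)}{\lambda-\mu}.
$$
With the notation $[ij]=dz_i\wedge dz_j$, they are
\begin{align*}
\Omega_0&=d\varphi_0\wedge[01]+d\varphi_1\wedge[02]+d\varphi_2\wedge[03],\\
\Omega_1&=d\varphi_0\wedge[02]+d\varphi_1\wedge([03]+[12])+d\varphi_2\wedge[13],\\
\Omega_2&=d\varphi_0\wedge[03]+d\varphi_1\wedge[13]+d\varphi_2\wedge[23].
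\end{align*}
They vanish on the graph of $w(\mu)\otimes H(\mu)$, and hence on the graph of every $\psi\in\mathcal T$. By Lemma \ref{basic}(d), their restrictions to $V$ lie in $E$.

The shifts $\varphi\mapsto\varphi+\psi z$, $\psi\in\mathcal T$, preserve these forms. They can be used to remove $\alpha$, because the covectors $\beta(w(\lambda))H(\lambda)$ span $A^*$. M\"obius transformations of $\lambda$ preserve the span of the $\Omega_l$ and bring the quadratic $\beta(w(\lambda))$ to $\lambda$ or to $1$. So $V$ is given by $\varphi_1=0$ or by $\varphi_0=0$. In both cases the restricted forms are independent, so they span $E$. Put $(z_0,z_1,z_2,z_3)=(u^0,u^1,u^2,y)$ and $\varphi_2=x$, and call the remaining coordinate $t$. We obtain (\ref{A}) and (\ref{B}), respectively.

Conversely, at the point used in the proof of Theorem \ref{counter}, these systems have the irreducible characteristic polynomials $p_t^3-p_xp_y^2$ and $p_t^3-p_x^2p_y$. The form $\sum\lambda^l\Omega_l$ is divisible by $H(\lambda)$, so both systems are of type I and neither is linearisable.

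Finally, let $\kappa=(\kappa_0,\kappa_1,\kappa_2)\in K=V\cap W$. The formulae for $\Omega_l$ show that $\iota_\kappa\Omega\wedge\iota_\kappa\Omega=0$ for all $\Omega\in E$ if and only if $\kappa_0\kappa_2=\kappa_1^2$. This invariantly defined subset of $K$ consists of two lines for (\ref{A}) and of one line for (\ref{B}). So the two systems are inequivalent.\hfill$\square$

\section{Concluding remarks}

The integrability of all two-component Monge-Amp\`ere systems is a special case of Theorem \ref{main}, reflecting the fact that all $d$-forms in dimension $d+2$ are Pfaffian. For more components integrability forces linearisability when the symbol is generic, but not in general. In three dimensions, the exceptions occur exactly when the characteristic curve is the projection of a non-planar curve $Y$ of dividing covectors. Two questions are left open.
\begin{itemize}
\item For $d\ge4$ and $n\ge3$, systems of type II are characterised here by an algebraic condition on $E$, but we have not listed their normal forms. Such a list would extend the Jordan-Kronecker classification of \cite{DFKN}.
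\item Irreducibility of the characteristic polynomial is used throughout. Systems with a reducible characteristic variety, such as the Nahm equations of \cite{Ward}, need a separate analysis.
\end{itemize}

\end{document}
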